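\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\title{Generalized Kneser graphs and hypergraphs need quadratically many colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every proper coloring of the generalized Kneser graph $K(n,n/2-t,s)$ uses at least $(4/\pi^2-o(1))s^2$ colors. Hence $\chi[K(n,n/2,s)]=\Theta(s^2)$ for $s=O(\sqrt n)$, and the Hadamard coloring of Balogh, Cherkashin and Kiselev is optimal up to a constant among all colorings. The best earlier lower bound was of order $s^2/\log s$. The main tool is a version of Spencer's theorem for arbitrary Lipschitz set functions. We also reduce the upper bound from $O((s+t)^2)$ to $O(s(s+t))$, which is tight up to a factor $O(\log 2s)$.

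The quadratic lower bound holds for Kneser hypergraphs of every uniformity.
\end{abstract}

\section{Introduction}

The vertices of the generalized Kneser graph $K(n,k,s)$ are the $k$-subsets of $[n]=\{1,\dots,n\}$, and two of them are adjacent if they share fewer than $s$ elements. We assume that $1\le s\le k\le n/2$ and write $k=n/2-t$, where $t$ may be a half-integer. Every $E\subset[n]$ gives an independent set
\[
I_E:=\left\{A\in\binom{[n]}{k}\ \Big|\ |A\cap E|\ge\frac{|E|+s}{2}\right\},
\]
called a \textit{Frankl set}. The least number of Frankl sets covering all vertices is denoted by $\chi_F$, so $\chi\le\chi_F$.

For $s=1$ the chromatic number equals $2t+2$ by the theorem of Lov\'asz~\cite{Lov}. Lower bounds linear in $s$ were given by Bobu and Kupriyanov~\cite{BK} and by Daneshpajouh~\cite{Dan}. Balogh, Cherkashin and Kiselev~\cite{BCK} proved the following.

\begin{theorem}[\cite{BCK}]\label{old}
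We have $\chi_F[K(n,n/2-t,s)]\ge s^2/144$. If there is a Hadamard matrix of order $m$ with $4(s+t)^2<m\le n$, then $\chi_F[K(n,n/2-t,s)]\le 2m$.
\end{theorem}

They left open whether arbitrary colorings can do with a linear number of colors. Recently Alipour and Jafari~\cite{AJ} obtained
\[
\chi\left[K\left(n,\frac n2,s\right)\right]=\Omega\left(\frac{s^2}{\log s}\right)
\]
from the non-additive discrepancy bounds of Hollender, Manurangsi, Meka and Suksompong~\cite{HMMS} and of Dupr\'e la Tour and Fujii~\cite{DF}. This is the best earlier bound known to us. They also showed that the standard topological bound, the index of the box complex, is only linear in $s$ for large $n$.

Our main theorem gives the correct order of magnitude.

\begin{theorem}\label{main}
For all $1\le s\le k\le n/2$ we have
\[
\chi[K(n,k,s)]>\frac{s^2}{\pi^2}\qquad\mbox{and}\qquad \chi[K(n,k,s)]\ge\left(\frac{4}{\pi^2}-O(s^{-2/3})\right)s^2,
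\]
with an absolute implied constant. Consequently, if $n$ is even and $s=O(\sqrt n)$, then
\[
\chi\left[K\left(n,\frac n2,s\right)\right]=\Theta(s^2).
\]
\end{theorem}

When $t$ is much larger than $s$, it is the upper bound in Theorem~\ref{old} that can be improved.

\begin{theorem}\label{shift}
If $n\ge27s(s+t)$, then
\[
\frac{st}{5\ln(2s)}\le\chi\left[K\left(n,\frac n2-t,s\right)\right]\le\chi_F\left[K\left(n,\frac n2-t,s\right)\right]\le54s(s+t).
\]
The lower bound holds without the assumption on $n$.
\end{theorem}

Thus for $n\ge 27s(s+t)$ the chromatic number is $s(s+t)$ up to a constant factor if $t=O(s)$, and up to a factor $O(\log 2s)$ for every $t$.

The generalized Kneser hypergraph $KH(n,r,k,s)$ has the same vertices as $K(n,k,s)$. Its edges are the $r$-tuples of sets whose pairwise intersections all have size less than $s$. For fixed $r$, $k=n/r-t$ and large $n$, it can be colored with $O((s+t)^2)$ colors~\cite{BCK}. The next theorem matches this for $t=O(s)$. The number $r$ need not be a prime power.

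\begin{theorem}\label{hyper}
For all $r\ge2$ and $1\le s\le k\le n/r$ we have
\[
\chi[KH(n,r,k,s)]>\frac{s^2}{\pi^2r(r-1)}.
\]
\end{theorem}

The lower bound in Theorem~\ref{old} comes from Spencer's theorem~\cite{Spe}, which applies because a Frankl set is defined by a linear inequality. We need a replacement for nonlinear functions. Write $\bar X=[n]\setminus X$. A function $f\colon2^{[n]}\to\R$ is \textit{odd} if $f(\bar X)=-f(X)$, and \textit{$1$-Lipschitz} if adding one element to $X$ changes $f(X)$ by at most $1$.

\begin{theorem}\label{disc}
Let $f_1,\dots,f_d\colon 2^{[n]}\to\R$ be odd and $1$-Lipschitz, and let $b_1,\dots,b_d>0$ satisfy
\[
\sum_{i=1}^d\frac1{b_i^2}\le\frac4{\pi^2}.
\]
Then there is a set $X\subset[n]$ with $|f_i(X)|<b_i$ for every $i$.
\end{theorem}

For arbitrary $1$-Lipschitz functions $u_1,\dots,u_d$, take $f_i(X)=(u_i(X)-u_i(\bar X))/2$. We get a set $X$ with $|u_i(X)-u_i(\bar X)|<\pi\sqrt d$ for all $i$. The bound in~\cite{DF,HMMS} is $O(\sqrt{d\log d})$, and it is asked in~\cite{HMMS} whether $O(\sqrt d)$ holds.

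Theorem~\ref{disc} is proved in Section~\ref{sdisc}, and Theorem~\ref{main} is deduced from it in Section~\ref{smain}. Sections~\ref{supper} and~\ref{slower} contain the two bounds of Theorem~\ref{shift}, and Section~\ref{shyper} treats hypergraphs. In Section~\ref{sgeom} we apply Theorem~\ref{disc} to a problem of Alon and Long on the cube. We end with remarks and open problems.

\section{Proof of Theorem~\ref{disc}}\label{sdisc}

We consider a family of signed adjacency matrices of the cube, parametrized by a sphere. It cannot be deformed to a constant family through invertible matrices that respect the antipodal symmetry. A counterexample to Theorem~\ref{disc} would provide such a deformation.

The ingredients come from elsewhere. The matrices are weighted versions of the one in Huang's proof of the sensitivity conjecture~\cite{Hua}, see also~\cite{Kar}. Lemma~\ref{top} is a standard Chern character computation for Clifford modules, cf.~\cite{ABS}. Lemma~\ref{comm} is a matrix form of Bernstein's inequality~\cite{Boa}. The idea of adding a tangent-shaped potential to a Dirac operator is taken from work on scalar curvature~\cite{CZ,WXY}.

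\medskip

Let $\Gamma$ be an operator on a finite-dimensional complex Hilbert space. An \textit{admissible family} is a smooth map $q\mapsto D(q)$ from the unit sphere $S^{n-1}\subset\R^n$ to the invertible Hermitian operators commuting with $\Gamma$.

\begin{lemma}\label{top}
Let $n\ge3$ be odd. Let $T_1,\dots,T_n$ be pairwise anticommuting Hermitian involutions that commute with $\Gamma$, and suppose that $\tr(\Gamma T_1\cdots T_n)\ne0$. Then the admissible family $\sum_jq_jT_j$ cannot be joined to a constant family by a finite chain of smooth homotopies of admissible families.
\end{lemma}

\begin{proof}
For an admissible family $D$ put $Q=D(D^2)^{-1/2}$. This operator depends smoothly on $q$, commutes with $\Gamma$, and satisfies $Q^2=I$. Define
\[
\nu(D):=\int_{S^{n-1}}\tr\left(\Gamma Q\,(dQ)^{n-1}\right),
\]
where matrix-valued forms are multiplied using the wedge product.

Along a homotopy the integrand is a form on $S^{n-1}\times[0,1]$ with differential $\tr(\Gamma(dQ)^n)$. From $Q^2=I$ we get $Q\,dQ=-dQ\,Q$. Since $n$ is odd,
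\[
\tr\left(\Gamma(dQ)^n\right)=\tr\left(\Gamma Q^2(dQ)^n\right)=-\tr\left(\Gamma Q(dQ)^nQ\right)=-\tr\left(\Gamma(dQ)^n\right).
\]
So the form is closed, and $\nu$ is preserved by homotopies by Stokes' theorem. For a constant family $\nu=0$.

For $D=\sum_jq_jT_j$ we have $D^2=I$ on the sphere, so $Q=D$. Extend $D$ linearly to the unit ball $B^n$. Anticommutation gives $(dD)^n=n!\,T_1\cdots T_n\,dq_1\wedge\dots\wedge dq_n$, and hence
\[
\nu(D)=\int_{B^n}\tr\left(\Gamma(dD)^n\right)=n!\,\vol(B^n)\tr(\Gamma T_1\cdots T_n)\ne0.\qedhere
\]
\end{proof}

With Section~\ref{shyper} in mind, we work on $\Omega=\Z_r^n$ for any $r\ge2$. Lipschitz constants refer to the Hamming distance, and $x+1$ is obtained from $x\in\Omega$ by adding $1$ to every coordinate. For $r=2$ this is the complementation of sets. If $W$ is a finite-dimensional Hilbert space, we view an operator $M$ on $\C^\Omega\otimes W$ as a matrix with blocks $M_{xy}$. A function on $\Omega$ is identified with the corresponding diagonal operator, and $[M,N]=MN-NM$.

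\begin{lemma}\label{comm}
Suppose that $M_{xy}=0$ whenever $\dist(x,y)>1$. Let $\varphi\colon\Omega\to(-\pi/2,\pi/2)$ be $L$-Lipschitz. Then
\[
[M,\tan\varphi]=(\sec\varphi)\,N\,(\sec\varphi)\qquad\mbox{with}\qquad\|N\|\le L\|M\|.
\]
\end{lemma}

\begin{proof}
We may assume that $L>0$. For a function $p$ on $\R$ and an operator $P$, let $p*P$ be the operator with blocks $p(\varphi(y)-\varphi(x))P_{xy}$. The identity $\tan\beta-\tan\alpha=\sec\alpha\,\sin(\beta-\alpha)\sec\beta$ gives the required factorization with $N=\sin*\,M$.

If $p(u)=e^{\mathrm i\xi u}$ with $\xi\in\R$, then $p*P=e^{-\mathrm i\xi\varphi}Pe^{\mathrm i\xi\varphi}$ has the same norm as $P$. Therefore $\|p*P\|\le\|P\|$ for $p(u)=\sin\xi u$ and for $p(u)=\cos\xi u$.

On the nonzero blocks of $M$ we have $|\varphi(y)-\varphi(x)|\le L$. For $|u|\le L$ the Fourier series of the triangular wave gives
\[
u=\frac{8L}{\pi^2}\sum_{m\ge0}\frac{(-1)^m}{(2m+1)^2}\sin\frac{(2m+1)\pi u}{2L},
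\]
and the absolute values of the coefficients sum to $L$. So the operator $P=[M,\varphi]$, whose blocks are $(\varphi(y)-\varphi(x))M_{xy}$, has norm at most $L\|M\|$. Finally, $\sin u=u\int_0^1\cos\xi u\,d\xi$, whence $\|N\|\le\|P\|$.
\end{proof}

The two lemmas combine into a statement that mentions no operators on $\C^\Omega$.

\begin{lemma}\label{key}
Let $V$ be a Euclidean space and $R$ an orthogonal map of $V$ without nonzero fixed vectors. Take finitely many vectors $v_\alpha\in V$ and $L_\alpha$-Lipschitz functions $\varphi_\alpha\colon\Omega\to[-\pi/2,\pi/2]$. For $0\le\theta<1$ put
\[
h_\theta(x):=\sum_\alpha\tan(\theta\varphi_\alpha(x))\,v_\alpha .
\]
Suppose that for all $\theta$ and $x$ we have $h_\theta(x+1)=Rh_\theta(x)$ and
\begin{equation}\label{cond}
\sum_\alpha L_\alpha|v_\alpha|\left(1+\tan^2(\theta\varphi_\alpha(x))\right)\le1+|h_\theta(x)|^2 .
\end{equation}
Then for every $\theta\in[0,1)$ there is $x\in\Omega$ with $|h_\theta(x)|\le1$.
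\end{lemma}

\begin{proof}
After adding coordinates on which the functions do not depend, we may assume that $n\ge3$ is odd.

\textit{The operators.} Take anticommuting Hermitian involutions $\gamma_1,\dots,\gamma_{n-1}$ on a finite-dimensional space $W\neq0$, and put $\gamma_n=\mathrm i^{(n-1)/2}\gamma_1\cdots\gamma_{n-1}$. Then $\gamma_1,\dots,\gamma_n$ are anticommuting Hermitian involutions, and their product is a nonzero scalar.

On $\C^{\Z_r}$ let $(\sigma\psi)(a)=\psi(a-1)$ and $Y=\frac2rJ-I$, where $J$ is the all-ones matrix. Then $Y$ is a Hermitian involution commuting with $\sigma$, and $\tr(\sigma Y)=2$. Let $Y_j$ be the operator on $\C^\Omega$ that applies $Y$ to the $j$-th coordinate. For $r=2$ it flips this coordinate. For $q\in S^{n-1}$ set
\[
M(q):=\sum_{j=1}^nq_j\,Y_j\otimes\gamma_j .
\]
The operators $Y_j\otimes\gamma_j$ are anticommuting Hermitian involutions, so $M(q)^2=I$. Also, $M(q)_{xy}=0$ if $\dist(x,y)>1$.

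Let $\Lambda$ be the complexified exterior algebra of $V$. For $v\in V$ let $c(v)$ be the sum of exterior multiplication by $v$ and its adjoint. It is Hermitian and linear in $v$, and $c(v)^2=|v|^2I$. Let $\omega$ act as $(-1)^m$ in degree $m$, so that $\omega$ anticommutes with every $c(v)$. The map $\hat R$ induced by $R$ on $\Lambda$ commutes with $\omega$ and satisfies
\[
\hat R\,c(v)=c(Rv)\hat R,\qquad\tr(\hat R\omega)=\det(I-R)\ne0 .
\]

On $\C^\Omega\otimes W\otimes\Lambda$ define
\[
T_j:=Y_j\otimes\gamma_j\otimes\omega,\qquad\Gamma:=\sigma^{\otimes n}\otimes I\otimes\hat R .
\]
The $T_j$ are anticommuting Hermitian involutions commuting with $\Gamma$. As $\omega^n=\omega$, we have
\[
\tr(\Gamma T_1\cdots T_n)=2^n\tr(\gamma_1\cdots\gamma_n)\det(I-R)\ne0,
\]
so Lemma~\ref{top} applies to $\sum_jq_jT_j=M(q)\otimes\omega$.

\textit{The deformation.} Let $C_\theta$ be the block-diagonal operator that acts as $I\otimes c(h_\theta(x))$ over the point $x$. It is Hermitian, and it commutes with $\Gamma$ because $h_\theta(x)=Rh_\theta(x-1)$. Put
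\[
D_\theta(q):=M(q)\otimes\omega+C_\theta .
\]
Since $\omega$ anticommutes with $c(v_\alpha)$,
\[
D_\theta(q)^2=I+|h_\theta|^2+\sum_\alpha\left[M(q),\tan(\theta\varphi_\alpha)\right]\otimes\omega c(v_\alpha).
\]
The function $\theta\varphi_\alpha$ is $\theta L_\alpha$-Lipschitz, $\|M(q)\|=1$ and $\|\omega c(v_\alpha)\|=|v_\alpha|$. By Lemma~\ref{comm}, the quadratic form of the term with index $\alpha$ on a vector $\psi$ has absolute value at most $\theta L_\alpha|v_\alpha|\,\|\sec(\theta\varphi_\alpha)\psi\|^2$. Therefore
\begin{equation}\label{gap}
\|D_\theta(q)\psi\|^2\ge\sum_{x\in\Omega}\left(1+|h_\theta(x)|^2-\theta\sum_\alpha L_\alpha|v_\alpha|\sec^2(\theta\varphi_\alpha(x))\right)|\psi(x)|^2 .
\end{equation}
By~(\ref{cond}) the right side is at least $(1-\theta)\|\psi\|^2$. Hence $D_\theta$ is admissible for every $\theta\in[0,1)$. Note that $D_0(q)=M(q)\otimes\omega$.

Suppose that for some $\theta$ we have $|h_\theta(x)|>1$ at all $x$. Then $\|C_\theta\psi\|>\|\psi\|$ for all $\psi\ne0$, so $\tau M(q)\otimes\omega+C_\theta$ is admissible for every $\tau\in[0,1]$. We have joined $D_0$ to $D_\theta$, and $D_\theta$ to the constant family $C_\theta$. This contradicts Lemma~\ref{top}.
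\end{proof}

\begin{proof}[Proof of Theorem~\ref{disc}]
Identify $2^{[n]}$ with $\Z_2^n$. Let $V=\R^d$ with the standard basis $e_1,\dots,e_d$, let $R=-I$, and put
\[
\varphi_i=\frac\pi2\max\left\{-1,\min\left\{1,\frac{f_i}{b_i}\right\}\right\},\qquad L_i=\frac{\pi}{2b_i},\qquad v_i=L_ie_i .
\]
The function $\varphi_i$ is odd and $L_i$-Lipschitz. The left side of~(\ref{cond}) equals $\sum_iL_i^2+|h_\theta(x)|^2$, and $\sum_iL_i^2\le1$. So Lemma~\ref{key} applies.

If every $x$ had an index $i$ with $|f_i(x)|\ge b_i$, then every $x$ would satisfy $|h_\theta(x)|\ge\tan(\theta\pi/2)\min_iL_i$. For $\theta$ close to $1$ this is greater than $1$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{smain}

Fix a proper coloring of $K(n,k,s)$ with nonempty color classes $\mathcal A_1,\dots,\mathcal A_d$. For $X\subset[n]$ define
\begin{equation}\label{defg}
g_i(X):=\min_{A\in\mathcal A_i}|A\setminus X| .
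\end{equation}
Adding an element to $X$ decreases $g_i(X)$ by $0$ or $1$. Any $A,B\in\mathcal A_i$, possibly equal, share at least $s$ elements, and $A\cap B\subset(A\setminus X)\cup(B\setminus\bar X)$. Hence
\begin{equation}\label{sep}
g_i(X)+g_i(\bar X)\ge s .
\end{equation}
If $|X|\ge n/2$, then $X$ contains a vertex of the graph. For the color $i$ of this vertex we have
\begin{equation}\label{cover}
g_i(X)=0,\qquad g_i(\bar X)\ge s .
\end{equation}

The functions $(g_i(\bar X)-g_i(X))/2$ are odd and $1$-Lipschitz. By~(\ref{cover}), applied to the larger of $X$ and $\bar X$, at every $X$ one of them has absolute value at least $s/2$. So the hypothesis of Theorem~\ref{disc} must fail for $b_i=s/2$. This means that $4d/s^2>4/\pi^2$, which is the first inequality.

For the second one put
\[
f_0(X)=|X|-\frac n2,\qquad f_i(X)=g_i(\bar X)-g_i(X)-f_0(X)\quad(1\le i\le d).
\]
These functions are odd. Adding an element to $X$ increases $g_i(\bar X)-g_i(X)$ by $0$, $1$ or $2$, so they are also $1$-Lipschitz. Let $0<b<s$. If $|f_0(X)|<b$, then~(\ref{cover}) gives an index $i\ge1$ with $|f_i(X)|>s-b$. By Theorem~\ref{disc},
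\[
\frac1{b^2}+\frac d{(s-b)^2}>\frac4{\pi^2}.
\]
For $s\ge2$ the choice $b=s^{1/3}$ yields $d>(4/\pi^2-s^{-2/3})(s-s^{1/3})^2$, as required.

It remains to note that $\chi[K(n,n/2,s)]=O(s^2)$ for $s=O(\sqrt n)$. If $n\ge27s^2$, this is the upper bound in Theorem~\ref{shift}. If $s=\Theta(\sqrt n)$, then the fractional cover argument in~\cite[Section~4]{BCK} gives $\chi[K(n,n/2,s)]=O(n)=O(s^2)$.

\section{Upper bound in Theorem~\ref{shift}}\label{supper}

We apply the Hadamard coloring of~\cite{BCK} to several disjoint blocks, so that the deficit $t$ is shared among them.

\begin{lemma}\label{blocks}
Suppose that there is a Hadamard matrix of order $m>4s^2$, and let $\ell=\lceil(2t+s)/(\sqrt m-2s)\rceil$. If $n\ge\ell m$, then
\[
\chi_F\left[K\left(n,\frac n2-t,s\right)\right]\le2\ell m .
\]
\end{lemma}

\begin{proof}
Normalize the matrix so that its first row consists of ones. Split $[n]$ into blocks $B_1,\dots,B_\ell$ of size $m$ and a remainder $B_0$. Each row of the matrix splits each block into two sets $E^+$ and $E^-$ according to the signs of its entries. We use the Frankl sets of $B_0$ and of all nonempty sets $E^\pm$. Their number is at most $\ell(2m-1)+1\le2\ell m$.

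Fix a vertex $A$ and write $x(E)=2|A\cap E|-|E|$. Then $A\in I_E$ if and only if $x(E)\ge s$, and $x([n])=-2t$. In a block $B_j$, orthogonality shows that the numbers $(x(E^+)-x(E^-))^2$ sum to $m^2$ over the $m$ rows. So some row satisfies
\[
\max\{x(E^+),x(E^-)\}\ge\frac{x(B_j)+\sqrt m}2 .
\]
Thus $A$ is colored if $x(B_j)\ge2s-\sqrt m$ for some $j\ge1$. Otherwise $x(B_0)>-2t+\ell(\sqrt m-2s)\ge s$, and $A\in I_{B_0}$.
\end{proof}

Let $m$ be the power of two with $9s^2\le m<18s^2$, and take Sylvester's Hadamard matrix of this order. From $3s\le\sqrt m\le6s$ we get $m\le9s(\sqrt m-2s)$. Hence
\[
\ell m\le9s(2t+s)+18s^2\le27s(s+t),
\]
and Lemma~\ref{blocks} gives the upper bound in Theorem~\ref{shift}.

\section{Lower bound in Theorem~\ref{shift}}\label{slower}

As in~\cite{DF,HMMS}, we find a balanced fractional set by the Borsuk--Ulam theorem and round it at random. In our setting the rounding is biased downwards, and the remaining defects are repaired by deleting elements.

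For $p\in[0,1]^n$ let $\E_p$ denote the expectation over a random set $X\subset[n]$ that contains each $j$ independently with probability $p_j$. The coordinate $j$ is \textit{fractional} if $0<p_j<1$.

\begin{lemma}\label{bias}
Let $F\colon2^{[n]}\to\R$ be non-increasing and $1$-Lipschitz, and let $0<\lambda\le1$. Obtain $p'$ from $p$ by multiplying each fractional coordinate by $1-\lambda$. Then
\[
\E_{p'}e^{-\lambda F}\le e^{-\lambda\E_pF}.
\]
\end{lemma}

\begin{proof}
Averaging over one coordinate keeps $F$ non-increasing and $1$-Lipschitz. So, integrating out the coordinates one at a time, it suffices to treat $n=1$. For $p\in\{0,1\}$ we have equality. Otherwise put $a=F(\varnothing)-F(\{1\})\in[0,1]$. Since $e^{\lambda a}-1\le(1+\lambda)\lambda a$ and $(1+\lambda)p'\le p$,
\[
\E_{p'}e^{-\lambda F}=e^{-\lambda F(\varnothing)}\left(1+p'(e^{\lambda a}-1)\right)\le e^{-\lambda(F(\varnothing)-pa)}.\qedhere
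\]
\end{proof}

Fix a proper coloring with $d$ nonempty classes, and define $g_i$ by~(\ref{defg}). Let $\mathcal U_i=\{X\mid g_i(X)=0\}$. This family is closed upwards, and any two of its members share at least $s$ elements. Let $\delta_i(X)$ be the least number of elements whose deletion from $X$ gives a set outside $\mathcal U_i$. Put
\[
F_i(X):=\begin{cases}g_i(X),&X\notin\mathcal U_i,\\1-\delta_i(X),&X\in\mathcal U_i.\end{cases}
\]
If $X\notin\mathcal U_i$ and $X\cup\{j\}\in\mathcal U_i$, then $F_i(X)=1$ and $F_i(X\cup\{j\})=0$. It follows that $F_i$ is non-increasing and $1$-Lipschitz. We claim that
\begin{equation}\label{sep2}
F_i(X)+F_i(\bar X)\ge s .
\end{equation}
If neither set is in $\mathcal U_i$, this is~(\ref{sep}). Otherwise, say, $X\in\mathcal U_i$, and then $\bar X\notin\mathcal U_i$. Choose $A\in\mathcal A_i$ with $|A\cap X|=g_i(\bar X)$. Deleting from $X$ all but $s-1$ elements of $A\cap X$ gives a set outside $\mathcal U_i$. So $\delta_i(X)\le g_i(\bar X)-s+1$, which is~(\ref{sep2}).

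Next we use the parametrization of Hobby and Rice~\cite{HR}. Given $z\in S^{d+1}\subset\R^{d+2}$, cut $[0,n]$ into consecutive intervals of lengths $nz_1^2,\dots,nz_{d+2}^2$. Let $p_j(z)$ be the length of the part of $[j-1,j]$ covered by the intervals whose coordinates of $z$ are positive. The map $z\mapsto p(z)$ is continuous, $p_j(-z)=1-p_j(z)$, and $p(z)$ has at most $d+1$ fractional coordinates. By the Borsuk--Ulam theorem there is $p=p(z)$ with
\[
\sum_jp_j=\frac n2,\qquad\E_pF_i(X)=\E_pF_i(\bar X)\quad(1\le i\le d).
\]
By~(\ref{sep2}) we have $\E_pF_i\ge s/2$ for all $i$.

Let $0<\lambda\le1$, and let $p'$ be as in Lemma~\ref{bias}. The inequality $y\le e^{y-1}$ gives $\delta_i=\max\{0,1-F_i\}\le e^{-\lambda F_i}/\lambda$. Therefore
\[
\E_{p'}\delta_i\le\frac{e^{-\lambda s/2}}\lambda,\qquad\E_{p'}|X|\ge\frac n2-\lambda(d+1).
\]
From any $X$ we can delete at most $\sum_i\delta_i(X)$ elements to get a set that lies in no $\mathcal U_i$. Such a set contains no vertex of the graph, so its size is at most $n/2-t-1$. Taking expectations and using $\lambda\le1$, we obtain
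\[
t\le d\left(\lambda+\frac{e^{-\lambda s/2}}\lambda\right).
\]

If $s\ge4\ln(2s)$, choose $\lambda=4\ln(2s)/s$. Then $e^{-\lambda s/2}/\lambda=\lambda/(64\ln^2(2s))\le\lambda/4$, so $t\le5d\ln(2s)/s$. If $s<4\ln(2s)$, note that $K(n,k,s)$ contains $K(n,k,1)$, so $d\ge2t+2>st/(5\ln(2s))$ by~\cite{Lov}. This completes the proof of Theorem~\ref{shift}.

\section{Hypergraph case}\label{shyper}

A point $x\in\Omega=\Z_r^n$ is an ordered partition of $[n]$ into the parts $X_a=\{j\mid x_j=a\}$, $a\in\Z_r$. The following lemma takes the place of Theorem~\ref{disc}.

\begin{lemma}\label{rparts}
For $i\in[d]$ and $a\in\Z_r$ let $u_{i,a}\colon\Omega\to[0,\infty)$ be $1$-Lipschitz. Suppose that for all $i$, $a$ and $x$
\[
u_{i,a}(x+1)=u_{i,a-1}(x),\qquad\min_{a'}u_{i,a'}(x)=0 .
\]
Then there is $x\in\Omega$ such that $u_{i,a}(x)<b:=\frac\pi2\sqrt{r(r-1)d}$ for all $i$ and $a$.
\end{lemma}

\begin{proof}
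Let $V_0$ be the space of vectors in $\R^{\Z_r}$ with zero sum. Let $w_a\in V_0$ be the projection of the basis vector $e_a$, rescaled to unit length. The cyclic shift sends $w_a$ to $w_{a+1}$ and fixes no nonzero vector of $V_0$. If $y\in\R^{\Z_r}$ has a zero coordinate, then $(\sum_ay_a)^2\le(r-1)|y|^2$, and so
\begin{equation}\label{proj}
\Big|\sum_ay_aw_a\Big|^2=\frac r{r-1}\left(|y|^2-\frac1r\Big(\sum_ay_a\Big)^2\right)\ge\frac{|y|^2}{r-1}.
\end{equation}

Let $V=V_0^d$, and let $R$ be the cyclic shift in each summand. Put $L=\pi/(2b)$ and $\varphi_{i,a}=L\min\{u_{i,a},b\}$. Let $v_{i,a}$ be the vector $(r-1)Lw_a$ in the $i$-th summand. Then $h_\theta(x+1)=Rh_\theta(x)$, and~(\ref{proj}) gives
\[
|h_\theta(x)|^2\ge(r-1)L^2\sum_{i,a}\tan^2(\theta\varphi_{i,a}(x)).
\]
Together with $r(r-1)dL^2=1$, this implies~(\ref{cond}). If at every $x$ some $u_{i,a}(x)$ were at least $b$, then $|h_\theta(x)|\ge L\tan(\theta\pi/2)>1$ for all $x$ once $\theta$ is close to $1$. This contradicts Lemma~\ref{key}.
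\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper}]
Take a proper coloring with nonempty classes $\mathcal A_1,\dots,\mathcal A_d$, define $g_i$ by~(\ref{defg}), and set
\[
u_{i,a}(x):=\max\left\{0,\frac s2-g_i(X_a)\right\}.
\]
These functions are $1$-Lipschitz and satisfy $u_{i,a}(x+1)=u_{i,a-1}(x)$.

Suppose that for some $i$ and $x$ all $r$ values $u_{i,a}(x)$ are positive. Then there are sets $A_a\in\mathcal A_i$ with $|A_a\setminus X_a|<s/2$. For $a\ne a'$ we have $|A_a\cap A_{a'}|\le|A_a\setminus X_a|+|A_{a'}\setminus X_{a'}|<s$. As $k\ge s$, these sets are distinct, and they form a monochromatic edge. This is impossible, so Lemma~\ref{rparts} applies.

Every partition has a part of size at least $n/r\ge k$. This part contains a vertex, so $u_{i,a}(x)=s/2$ for some $i$ and $a$. Hence $s/2<\frac\pi2\sqrt{r(r-1)d}$.
\end{proof}

\section{A geometric application}\label{sgeom}

Alon and Long independently asked for the chromatic number of the graph on $\{0,1\}^n$ in which two points are adjacent if they agree in fewer than $s$ coordinates, see~\cite[Section~2.6]{Ell}. Equivalently, one has to cover the cube by as few sets of Hamming diameter at most $n-s$ as possible. The survey~\cite{Ell} records as open whether the answer is linear or quadratic in $s$ for $s\le\sqrt n$.

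\begin{corollary}
Let $1\le s\le n$. Every cover of $\{0,1\}^n$ by sets of Hamming diameter at most $n-s$ has more than $s^2/\pi^2$ members. If $n\ge2s^2$, there is such a cover with fewer than $4s^2$ members.
\end{corollary}

\begin{proof}
Let $\mathcal B_1,\dots,\mathcal B_d$ be a cover by nonempty sets. The functions
\[
f_i(X)=\frac{\dist(\bar X,\mathcal B_i)-\dist(X,\mathcal B_i)}2
\]
are odd and $1$-Lipschitz, and $f_i\ge s/2$ on $\mathcal B_i$. Theorem~\ref{disc} gives $d>s^2/\pi^2$.

The upper bound is the usual Hadamard construction. Take a Hadamard matrix of order $m$ with $s^2\le m<2s^2$, and regard the first $m$ coordinates of a point as a vector $x\in\{\pm1\}^m$. The $2m$ sets $\{\pm\langle w,x\rangle\ge\sqrt m\}$, where $w$ is a row, cover the cube. Two points of one such set satisfy $|\langle w,x+x'\rangle|\ge2s$, so they agree in at least $s$ coordinates.
\end{proof}

\section{Discussion}

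\paragraph{Discrepancy.} Let $f_1,\dots,f_d$ be any $1$-Lipschitz set functions. Applying Lemma~\ref{rparts} to $u_{i,a}=(f_i(X_a)-\min_{a'}f_i(X_{a'}))/2$, we get a partition of $[n]$ into $r$ parts with
\[
|f_i(X_a)-f_i(X_{a'})|<\pi\sqrt{r(r-1)d}\qquad\mbox{for all }i,\ a,\ a'.
\]
For fixed $r$ this removes both the logarithm and the prime power assumption from the bound in~\cite{DF}.

The method also has a sparse version, which answers another question from~\cite{HMMS}. For additive functions it is the Beck--Fiala bound. That case follows, with a larger constant, from the recent proof of the Koml\'os conjecture~\cite{GFL}.

\begin{proposition}
Let $f_1,\dots,f_d$ be odd and $1$-Lipschitz. Suppose that $f_i(X)$ depends only on $X\cap S_i$, and that every element lies in at most $\Delta$ of the sets $S_i$. Then some $X$ satisfies $|f_i(X)|\le\frac\pi2\sqrt\Delta$ for all $i$.
\end{proposition}

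\begin{proof}
Otherwise there is $b>\frac\pi2\sqrt\Delta$ with $\max_i|f_i(X)|\ge b$ for all $X$. Put $L=\pi/(2b)$ and choose $\varepsilon>0$ with $L^2(\Delta+d\varepsilon)\le1$. Define $V$, $R$ and $\varphi_i$ as in the proof of Theorem~\ref{disc}, with $b_i=b$. We use the operators from the proof of Lemma~\ref{key} with vectors that depend on $q$:
\[
v_i=L\rho_i(q)e_i,\qquad\rho_i(q)=\Big(\varepsilon+\sum_{j\in S_i}q_j^2\Big)^{1/2}.
\]
Only the terms of $M(q)$ with $j\in S_i$ contribute to $[M(q),\tan(\theta\varphi_i)]$, and their sum has norm at most $\rho_i(q)$. So~(\ref{gap}) holds with $L\rho_i(q)$ in place of $L_i$. Since $L^2\sum_i\rho_i(q)^2\le1$, the family $D_\theta$ is again admissible for all $\theta<1$.

For $\theta$ close to $1$ we have $|h_\theta|\ge L\sqrt\varepsilon\tan(\theta\pi/2)>1$ at all $x$ and $q$. As before, we can then shrink the term $M(q)\otimes\omega$ to zero. Finally we move each $\rho_i(q)$ linearly to $1$, which keeps $h_\theta$ nonzero. The resulting family is constant, contrary to Lemma~\ref{top}.
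\end{proof}

\paragraph{Large values of $t$.} We were not able to remove the logarithm from Theorem~\ref{shift}. We expect that $\chi[K(n,n/2-t,s)]=\Theta(s(s+t))$ whenever $n\ge27s(s+t)$.

\paragraph{Large values of $s$.} For $\sqrt n\ll s=O(\sqrt{n\ln n})$ it is shown in~\cite{BCK} that $\chi_F[K(n,n/2,s)]=n\cdot e^{\Theta(s^2/n)}$. Theorem~\ref{main} does not reach this bound. To extend it to arbitrary colorings, it would suffice to replace $O(\sqrt d)$ by $O(\sqrt{n\ln(2d/n)})$ for $d\ge n$ in the discrepancy bound for odd Lipschitz functions.

\paragraph{The constant.} For $s\to\infty$ and $n$ large in terms of $s$, Theorems~\ref{old} and~\ref{main} together with Paley's Hadamard matrices place $\chi[K(n,n/2,s)]/s^2$ between $4/\pi^2-o(1)$ and $8+o(1)$. Does this ratio have a limit? For small $s$ our bound is weaker than those of~\cite{AJ}, where it is proved that the chromatic number equals $6$ for $s=2$ and is at least $10$ for $s=3$.

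\begin{thebibliography}{99}

\bibitem{AJ} S.~Alipour and A.~Jafari. Balanced fair division and generalized Kneser graphs. arXiv:2611.04486, 2026.

\bibitem{ABS} M.~F.~Atiyah, R.~Bott, and A.~Shapiro. Clifford modules. \textit{Topology}, 3 (suppl.~1):3--38, 1964.

\bibitem{BCK} J.~Balogh, D.~Cherkashin, and S.~Kiselev. Coloring general Kneser graphs and hypergraphs via high-discrepancy hypergraphs. \textit{European J. Combin.}, 79, 2019. arXiv:1805.09394.

\bibitem{Boa} R.~P.~Boas. \textit{Entire Functions}. Academic Press, 1954.

\bibitem{BK} A.~V.~Bobu and A.~E.~Kupriyanov. On chromatic numbers of close-to-Kneser distance graphs. \textit{Probl. Inf. Transm.}, 52, 2016.

\bibitem{CZ} S.~Cecchini and R.~Zeidler. Scalar and mean curvature comparison via the Dirac operator. \textit{Geom. Topol.}, 28, 2024.

\bibitem{Dan} H.~R.~Daneshpajouh. On the chromatic number of generalized Kneser hypergraphs. arXiv:1805.11421, 2018.

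\bibitem{DF} M.~Dupr\'e la Tour and K.~Fujii. Discrepancy and fair division for non-additive valuations. arXiv:2509.16802, 2025.

\bibitem{Ell} D.~Ellis. Intersection problems in extremal combinatorics: theorems, techniques and questions old and new. arXiv:2107.06371, 2021.

\bibitem{GFL} S.~Guo, E.~X.~Fang, and J.~Lu. Vector balancing via directional total variation. arXiv:2609.11189, 2026.

\bibitem{HR} C.~R.~Hobby and J.~R.~Rice. A moment problem in $L_1$ approximation. \textit{Proc. Amer. Math. Soc.}, 16:665--670, 1965.

\bibitem{HMMS} A.~Hollender, P.~Manurangsi, R.~Meka, and W.~Suksompong. Discrepancy beyond additive functions with applications to fair division. arXiv:2509.09252, 2025.

\bibitem{Hua} H.~Huang. Induced subgraphs of hypercubes and a proof of the sensitivity conjecture. \textit{Ann. of Math.}, 190:949--955, 2019.

\bibitem{Kar} R.~Karasev. Huang's theorem and the exterior algebra. arXiv:1907.11175, 2019.

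\bibitem{Lov} L.~Lov\'asz. Kneser's conjecture, chromatic number, and homotopy. \textit{J. Combin. Theory Ser. A}, 25:319--324, 1978.

\bibitem{Spe} J.~Spencer. Six standard deviations suffice. \textit{Trans. Amer. Math. Soc.}, 289:679--706, 1985.

\bibitem{WXY} J.~Wang, Z.~Xie, and G.~Yu. A proof of Gromov's cube inequality on scalar curvature. \textit{J. Differential Geom.}, 128, 2024.

\end{thebibliography}

\end{document}
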